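\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\IKM}{\mathbf{IKM}}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\D}{\,\mathrm d}
\newcommand{\mo}[1]{\langle #1\rangle}
\newcommand{\Ga}[2]{\Gamma(\tfrac{#1}{#2})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Clausen formulae for Bessel moments]{Clausen formulae, Wilson functions,\\ and moments of five and seven Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate moments of five Bessel functions of arbitrary complex order in closed form. They are squares and products of two Wilson functions, which are very-well-poised ${}_7F_6(1)$ series. At order zero this gives a hypergeometric evaluation of $\int_0^\infty[K_0(t)]^5\D t$. For seven Bessel factors we find an explicit second-order recurrence in the order whose symmetric square governs $2\times2$ determinants of moments, among them a Deligne period of the five-loop sunrise diagram.
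\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivations}
For odd $n$, the Bessel moments
\[
\IKM(a,b;n)=\int_0^\infty[I_0(t)]^a[K_0(t)]^bt^n\D t
\]
are Feynman integrals in two-dimensional quantum field theory. Broadhurst \cite{Br} predicted that they produce critical values of $L$-functions built from Kloosterman sums. For $a+b\in\{5,6,8\}$ these $L$-functions have degree two. The evaluations are due to Bloch--Kerr--Vanhove \cite{BKV} and Samart \cite{Sa} in the first case, and Zhou \cite{Zh} treated all three by Wick rotations and modular parametrizations.

The next two cases are seven factors with $n$ odd, and five factors with $n$ even. Their $L$-functions have degree three. Evans \cite{Ev5,Ev7} conjectured that they are twisted \emph{symmetric squares} of newforms of weight $3$, of levels $525$ and $60$ respectively. This was proved by Yun \cite{Yun} and by Lim--Tu--Yu \cite{LTY}. Both proofs use Serre's modularity conjecture, which gives no information about integrals. The quadratic relations among Bessel moments \cite{FSY,Ch} show that the period matrices have square roots in the sense of linear algebra, but do not identify them. For instance, $\IKM(0,5;0)$ was left by Bailey--Borwein--Broadhurst--Glasser \cite{BBBG} as a double integral of elliptic integrals, and Matuzas \cite{Ma} has recently found numerically that it is quadratic in a modular $L$-value.

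Five is also where the classical theory for arbitrary order stops. A product of two Bessel functions is a hypergeometric function, so moments with at most four factors reduce to single Barnes integrals (cf.\ \cite[Chap.~13]{Wa}). With five factors the same method gives a double integral.

We find the square roots by letting the order of the Bessel functions vary.

\subsection{Statement of results and plan of proof}
Throughout, $J=J_\nu(t)$, $Y=Y_\nu(t)$ and $x=\nu/2$. We write
\[
W(a;b_1,\dots,b_5)=\sum_{j=0}^\infty\frac{a+2j}{a}\frac{(a)_j}{j!}\prod_{i=1}^5\frac{(b_i)_j}{(1+a-b_i)_j}
\]
for the very-well-poised ${}_7F_6(1)$ series, defined by continuity at $a=0$. For $n\in\{\frac15,-\frac2{15}\}$ and $\R x>-\frac35$, put
\begin{align}\label{eq:Phi}
\Phi_n(x)={}&\frac{\Gamma(x+\frac35)\Gamma(x+\frac45)\Gamma(x+1)\Gamma(x+\frac75-2n)}{\Gamma(x+\frac35-n)\Gamma(x+\frac45-n)\Gamma(x+1-n)\Gamma(x+\frac75-n)}\notag\\
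&\times W\bigl(x+\tfrac25-2n;\,-n,\tfrac25-n,\tfrac35-n,\tfrac45-n,x+\tfrac13\bigr),
\end{align}
and normalize these two functions by
\[
U=\frac{2\,\Phi_{1/5}}{\sqrt3\,5^{5/12}\,\Ga23^2},\qquad
V=\frac{2\sqrt3\,\Phi_{-2/15}}{5^{19/12}\,\Ga13^2}.
\]
We also need the operator $\delta f(x)=[f(x+\frac12)-f(x-\frac12)]/(2x)$ and the gamma quotients
\[
G_k(x)=\prod_{a\in S_k}\frac{\Gamma(x+a)}{\Gamma(x+1-a)},\qquad
\widetilde G(x)=\prod_{a\in S_5}\frac{\Gamma(x+\frac12+a)}{\Gamma(x+\frac12-a)},
\]
where $S_5=\{\frac13,\frac15,\frac25\}$ and $S_7=S_5\cup\{\frac17,\frac27,\frac37\}$.

\begin{theorem}[Clausen formulae for five Bessel factors]\label{thm:5}
For $\R\nu>-\frac25$, we have
\begin{align}
\int_0^\infty J^3Y\,(Y-\sqrt3J)\,t\D t&=G_5(x)\,U(x)^2,\label{eq:UU}\\
\int_0^\infty J^3\,(3J^2-5Y^2)\,t\D t&=2\sqrt5\,G_5(x)\,U(x)V(x),\label{eq:UV}\\
\int_0^\infty J^3Y\,(Y+\sqrt3J)\,t\D t&=-G_5(x)\,V(x)^2.\label{eq:VV}
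\end{align}
In particular,
\begin{equation}\label{eq:J5}
\int_0^\infty[J_\nu(t)]^5t\D t=\frac{\sqrt5}6\,G_5(x)\bigl[\sqrt5\,U(x)-V(x)\bigr]\bigl[U(x)+\sqrt5\,V(x)\bigr].
\end{equation}
For $\R\nu>-\frac15$, the same formulae hold with $(t\D t,G_5,U,V)$ replaced by $(\mathrm dt,\frac{25}2\widetilde G,\delta U,\delta V)$.
\end{theorem}

Each of $\delta U$ and $\delta V$ is again a single ${}_7F_6(1)$ series times gamma factors, by \eqref{eq:dPhi} below. For example,
\[
\delta\Phi_{1/5}(0)=\frac{10\pi}{3\,\Ga7{10}\Ga9{10}}\,W\bigl(\tfrac12;\tfrac15,\tfrac25,\tfrac35,\tfrac45,\tfrac56\bigr).
\]

\begin{corollary}[Even moments of order zero]\label{cor:K5}
With $u_0=\delta U(0)$ and $v_0=\delta V(0)$, we have
\begin{align*}
\IKM(0,5;0)&=\frac{25\pi^5}{48}\,\widetilde G(0)\,\bigl(5u_0^2-2\sqrt5\,u_0v_0-5v_0^2\bigr),\\
\IKM(1,4;0)&=\frac{25\pi^4}{8\sqrt3}\,\widetilde G(0)\,\bigl(u_0^2+v_0^2\bigr),\\
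\IKM(2,3;0)&=\frac{25\pi^3}{24}\,\widetilde G(0)\,\bigl(u_0^2-\sqrt5\,u_0v_0-v_0^2\bigr).
\end{align*}
\end{corollary}

For seven factors, put
\[
\beta(\nu)=(3\nu+2)(5\nu+2)(5\nu+4)(7\nu+2)(7\nu+4)(7\nu+6)
\]
and consider the system
\begin{equation}\label{eq:sys}
\begin{aligned}
Z(\nu+1)-Z(\nu-1)&=8\nu(161\nu^2+9)\,X(\nu),\\
\beta(\nu)X(\nu+1)-\beta(-\nu)X(\nu-1)&=32\nu\,Z(\nu).
\end{aligned}
\end{equation}
It is a second-order recurrence for $Z$ in steps of $2$. We shall see that it has two solutions $Z=\Psi_\pm$, holomorphic for $\R\nu>-1$, with asymptotic expansions
\begin{equation}\label{eq:Psi}
\Psi_\pm(\nu)\sim\nu^{\rho_\pm}\Bigl(1+\sum_{j\ge1}\frac{c_j^\pm}{\nu^j}\Bigr)\quad(\nu\to+\infty),\qquad\rho_+=\frac{92}{105},\quad\rho_-=-\frac{16}{35}.
\end{equation}
For a form $P$ in $J$ and $Y$ with constant coefficients, let $\mo P_s=\int_0^\infty P\,t^{s-1}\D t$, where the oscillating tail is summed by contour rotation as in \eqref{eq:fork}.

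\begin{theorem}[A square root for seven Bessel factors]\label{thm:7}
Let $P$ and $P'$ be forms of degree $7$ divisible by $J^4$. There is a binary quadratic form $q_{P,P'}$, independent of $\nu$, such that
\begin{equation}\label{eq:Delta}
\det\begin{pmatrix}\mo P_2&\mo P_4-\nu^4\mo P_0\\ \mo{P'}_2&\mo{P'}_4-\nu^4\mo{P'}_0\end{pmatrix}=G_7(x)\,q_{P,P'}\bigl(\Psi_+(\nu),\Psi_-(\nu)\bigr)
\end{equation}
for $\R\nu>0$. The forms $q_{P,P'}$ span the space of binary quadratic forms. At order zero,
\begin{equation}\label{eq:onshell}
\det\begin{pmatrix}\IKM(1,6;1)&\IKM(1,6;3)\\ \IKM(3,4;1)&\IKM(3,4;3)\end{pmatrix}=-\frac{\pi^{10}}{560}\,G_7(0)\,q_{J^7,J^5Y^2}\bigl(\Psi_+(0),\Psi_-(0)\bigr).
\end{equation}
\end{theorem}

The determinant in \eqref{eq:onshell} is one of the Deligne periods computed in \cite[\S8]{FSY}, and its first entry is the five-loop sunrise integral.

Theorem \ref{thm:7} falls short of Broadhurst's conjecture for seven Bessel factors: we do not relate $\Psi_\pm(0)$ to the newform of level $525$. The coefficients of $q_{P,P'}$ are determined by moments of Airy functions, which we do not evaluate. Nor do we identify $u_0$ and $v_0$ with $L$-values.

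In \S\ref{sec:2}, we place the moments on a contour with three legs. Integration by parts then relates neighbouring orders, and the threefold symmetry of the Airy equation sorts the moments by their behaviour at large order. In \S\ref{sec:3}, we recognize the recurrence for five factors as the symmetric square of a Wilson equation, and fix the constants from a pole at $\nu=-\frac25$. In \S\ref{sec:4}, we arrange the moments with seven factors in a $2\times2$ matrix, on whose rows and columns a shift of order acts separately.

\section{Bessel moments on a forked contour}\label{sec:2}

\subsection{Integration by parts}
Let $k=2r-1$ be odd, $H^\pm=J\pm iY$ and $\theta=t\,\mathrm d/\mathrm dt$. A form $P$ of degree $k$ in $J,Y$ splits uniquely as $P=P^++P^-$, with $P^\pm$ divisible by $(H^\pm)^r$. The part $P^\pm$ decays exponentially as $t\to\pm i\infty$. Whenever the integral converges at $0$, we define
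\begin{equation}\label{eq:fork}
\mo P_s=\int_0^{t_0}P\,t^{s-1}\D t+\sum_\pm\int_{t_0}^{t_0\pm i\infty}P^\pm t^{s-1}\D t.
\end{equation}
This is independent of $t_0>0$, and it is real when $P$, $\nu$ and $s$ are real. For $s<1+k/2$ it equals the ordinary integral over $(0,\infty)$, by Jordan's lemma.

Let $\mathcal P_k$ be the $r$-dimensional space of forms divisible by $J^r$. For $P\in\mathcal P_k$ and $\nu>0$, we have $P=O(t^\nu)$ as $t\to0$. The moment $\mo P_s$ is holomorphic in $\R\nu>-s/k$ for $s\ge0$.

We also need derivatives. If $F$ is a binary form of degree $k$, and $P=u^k$ with $u=u_\nu=c_1J_\nu+c_2Y_\nu$, set $F_P=F(u,\theta u)$. This extends uniquely to a linear function of $P$. Replacing $P$ and $P^\pm$ by $F_P$ and $F_{P^\pm}$ in \eqref{eq:fork} defines $\mo{F(u,\theta u)}_s$. For a fixed $P\in\mathcal P_k$, put
\[
Q_a(s)=\mo{u^{k-a}(\theta u)^a}_s,\qquad
M_a(s)=\mo{u^{k-a}(\nu u-\theta u)^a}_s=\sum_{j=0}^a(-1)^j\binom aj\nu^{a-j}Q_j(s).
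\]
The following relations extend to arbitrary order those behind the recurrences of Borwein--Salvy \cite{BS}.

\begin{lemma}[Contiguous relations]
For $\nu>\max(0,-s)$ and $0\le a\le k$, we have
\begin{align}
sQ_a(s)+(k-a)Q_{a+1}(s)+a\nu^2Q_{a-1}(s)&=aQ_{a-1}(s+2),\label{eq:Q}\\
[s+(k-2a)\nu]M_a(s)&=(k-a)M_{a+1}(s)-aM_{a-1}(s+2).\label{eq:M}
\end{align}
\end{lemma}
\begin{proof}
Apply $\theta$ to $t^su^{k-a}(\theta u)^a$ and to $t^su^{k-a}(\nu u-\theta u)^a$, and use $\theta^2u=(\nu^2-t^2)u$. The boundary terms vanish at $0$ and $\pm i\infty$. They cancel at $t_0$ because $P=P^++P^-$.
\end{proof}

For an expression $E=\sum c_{a,s}(\nu)Q_a(s)$, write $\overline E=\sum c_{a,s}(-\nu)Q_a(s)$. Only the coefficients change, not the order of the Bessel functions. The relations \eqref{eq:Q} involve only $\nu^2$, and \eqref{eq:M} is a linear combination of them. So \emph{every consequence of \eqref{eq:Q} and \eqref{eq:M} remains true after applying the bar}.

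Since $\nu u_\nu\mp\theta u_\nu=tu_{\nu\pm1}$, the bar exchanges the two neighbouring orders:
\begin{equation}\label{eq:swap}
\overline M_a(s)\big|_{\text{order }\nu}=(-1)^aM_{k-a}(s+2a-k)\big|_{\text{order }\nu-1}.
\end{equation}
We write $A_\nu=\mo P_1$ and $C_\nu=\mo P_2$ for the two basic moments of order $\nu$. Thus
\begin{equation}\label{eq:nbr}
\begin{aligned}
A_{\nu+1}&=M_k(1-k),&C_{\nu+1}&=M_k(2-k),\\
A_{\nu-1}&=-\overline M_k(1-k),&C_{\nu-1}&=-\overline M_k(2-k).
\end{aligned}
\end{equation}
All recurrences below are derived for real $\nu>8$, where every integral used converges.

\subsection{Large orders}
Let $\omega=e^{2\pi i/3}$, $p=-J+Y/\sqrt3$ and $q=-J-Y/\sqrt3$. We say that $P\in\mathcal P_k$ has \emph{type} $e\in\mathbb Z/3\mathbb Z$ if it contains no monomial $p^{k-j}q^j$ with $j\equiv-1-e\pmod3$.

\begin{lemma}[Threefold symmetry]\label{lm:Airy}
For $P\in\mathcal P_k$ and $s\ge0$, there is an asymptotic expansion
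\[
\mo P_s\sim\nu^{s-(k+2)/3}\sum_{m\ge0}c_m\nu^{-2m/3}\qquad(\nu\to+\infty).
\]
If $P$ has type $e$, then $c_m=0$ unless $m\equiv e\pmod3$.
\end{lemma}
\begin{proof}
Put $f_j=\omega^jp+\omega^{2j}q$, so that $(f_0,f_1,f_2)=(-2J,H^+,H^-)$. Let $t=\nu z$ and $\varepsilon=\nu^{-2/3}$, and define $\zeta=\varepsilon y$ by
\[
\tfrac23\zeta^{3/2}=\log\frac{1+\sqrt{1-z^2}}z-\sqrt{1-z^2}.
\]
With $a_j(y)=-2\omega^j\Ai(\omega^jy)$, Olver's expansions (\cite{Ol}, \cite[\S10.20]{DLMF}) read
\[
f_j\sim\nu^{-1/3}\Bigl(\frac{4\zeta}{1-z^2}\Bigr)^{1/4}\Bigl[a_j(y)\sum_{l\ge0}\mathsf A_l(\zeta)\varepsilon^{3l}+\varepsilon^2a_j'(y)\sum_{l\ge0}\mathsf B_l(\zeta)\varepsilon^{3l}\Bigr].
\]
They are uniform for $\R z>0$, and the analytic functions $\mathsf A_l,\mathsf B_l$ do not depend on $j$.

Take $t_0=\nu$, and deform the three legs of \eqref{eq:fork} to the paths $\omega^j\zeta\ge0$, $j=0,1,2$, oriented away from $t_0$. They carry the forms $P_0=-P$, $P_1=P^+$ and $P_2=P^-$. On the $j$th leg, $f_j$ decays like $e^{-\eta}$ with $\eta=\frac23|y|^{3/2}$, while the other two solutions grow like $e^\eta$. As $f_j^r$ divides $P_j$, the integrand is $e^{-\eta}$ times factors of polynomial growth. We may therefore insert the Taylor expansions in $\zeta=\varepsilon y$ and integrate term by term. This gives the expansion, and shows that $c_m$ is a linear combination of the Airy moments
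\begin{equation}\label{eq:Airy}
\sum_{j=0}^2\int_0^{\omega^{-j}\infty}y^l\,[u^{k-a}(u')^a]_{P_j}\D y,\qquad l+2a\equiv m\pmod3,
\end{equation}
where each $f_i$ in $P_j$ is replaced by $a_i$.

Let $\sigma$ be the substitution $p\mapsto\omega p$, $q\mapsto\omega^2q$, which sends $f_i$ to $f_{i+1}$. If $P$ has type $e$, then $P+\chi\sigma P+\chi^2\sigma^2P=0$ for $\chi=\omega^{e+1-k}$. Uniqueness of the splitting gives $P_j=\chi^j\sigma^jP_0$. We also have $a_{i+j}(y)=\omega^ja_i(\omega^jy)$ and $a'_{i+j}(y)=\omega^{2j}a_i'(\omega^jy)$. Hence the $j$th term of \eqref{eq:Airy} is the zeroth term multiplied by $(\chi\omega^{k+a-l-1})^j=\omega^{j(e-m)}$. The sum vanishes unless $m\equiv e$.
\end{proof}

\section{Moments with 5 Bessel factors}\label{sec:3}

\subsection{Wilson functions of degree $1/5$}
Put $b(x)=(x+\frac13)(x+\frac15)(x+\frac25)$ and consider the equation
\begin{equation}\label{eq:Wilson}
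\mathcal L\Phi(x):=b(x)\,\delta\Phi(x+\tfrac12)+b(-x)\,\delta\Phi(x-\tfrac12)=\tfrac4{75}\Phi(x).
\end{equation}
It is the difference equation of the Wilson polynomials with parameters $(0,\frac13,\frac15,\frac25)$, taken in the non-integral degree $\frac15$. That such equations have ${}_7F_6(1)$ solutions is well known \cite{ILVW,Gr}. We prove what we need directly. In this subsection $\{n,n'\}=\{\frac15,-\frac2{15}\}$.

\begin{lemma}[Two solutions]\label{lm:Wilson}
The function $\Phi_n$ is holomorphic for $\R x>-\frac35$ and satisfies \eqref{eq:Wilson}. As $x\to+\infty$, the function $x^{-2n}\Phi_n(x)$ has an asymptotic power series in $1/x$ with constant term $1$. For $\R x>-\frac1{10}$,
\begin{align}\label{eq:dPhi}
\delta\Phi_n(x)={}&\frac{n\,\Gamma(x+\frac1{10})\Gamma(x+\frac3{10})\Gamma(x+\frac12)\Gamma(x+\frac{19}{10}-2n)}{\Gamma(x+\frac9{10}-n)\Gamma(x+\frac{11}{10}-n)\Gamma(x+\frac{13}{10}-n)\Gamma(x+\frac32-n)}\notag\\
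&\times W\bigl(x+\tfrac9{10}-2n;\,\tfrac25-n,\tfrac35-n,\tfrac45-n,1-n,x+\tfrac56\bigr).
\end{align}
Moreover,
\begin{equation}\label{eq:special}
\Phi_n(-\tfrac15)=\frac{\Ga25\Ga45\Ga7{15}\,\Gamma(1+n'-n)}{\Gamma(\frac45-n)\Gamma(1+n')\Gamma(\frac25+n')\Gamma(\frac13+n')}.
\end{equation}
\end{lemma}
\begin{proof}
Put
\[
w(m)=\frac{\Gamma(m-n)\Gamma(-m)\Gamma(\frac35-m)\Gamma(\frac23-m)\Gamma(\frac45-m)}{\Gamma(1+n'-m)},\qquad\psi_m(x)=\frac{x\,\Gamma(x+m)}{\Gamma(1+x-m)},
\]
and let $w_0$ be the residue of $w$ at $m=n$. We claim that
\begin{equation}\label{eq:MB}
\Phi_n(x)=\frac1{2\pi iw_0}\int_{-i\infty}^{i\infty}w(m)\psi_m(x)\D m,
\end{equation}
where the contour has the poles of $\Gamma(m-n)\Gamma(x+m)$ on its left and all other poles on its right. The integrand decays exponentially. Bailey's formula \cite[\S6.3]{Ba} states that, with $\hat a=1+a$,
\begin{align*}
&\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{\Gamma(-s)\Gamma(\hat a-b_1-b_2-b_3-s)\Gamma(\hat a-b_4-b_5+s)\prod_{i\le3}\Gamma(b_i+s)}{\Gamma(\hat a-b_4+s)\Gamma(\hat a-b_5+s)}\D s\\
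&\quad=\frac{\Gamma(\hat a)\Gamma(\hat a-b_4-b_5)\prod_{i\le3}\Gamma(b_i)\prod_{i<j\le3}\Gamma(\hat a-b_i-b_j)}{\prod_{i\le5}\Gamma(\hat a-b_i)}\,W(a;b_1,\dots,b_5).
\end{align*}
Taking $s=n-m$, $a=x+\frac25-2n$ and $(b_i)=(-n,\frac35-n,\frac45-n,\frac25-n,x+\frac13)$ proves \eqref{eq:MB}. The series in \eqref{eq:Phi} converges for $\R x>-\frac23$, whence the holomorphy. A direct calculation gives
\[
\delta\psi_m(x)=\frac{m\,\Gamma(x+m-\frac12)}{\Gamma(x+\frac32-m)}.
\]
So Bailey's formula with $a=x+\frac9{10}-2n$ and $(b_i)=(1-n,\frac35-n,\frac45-n,\frac25-n,x+\frac56)$ proves \eqref{eq:dPhi}.

With $l=m-1$, we have $\psi_m=(x^2-l^2)\psi_{m-1}$ and
\[
\mathcal L\psi_m=m\psi_{m-1}\,\frac{b(x)(x+l)+b(-x)(x-l)}x=2m\bigl[(m-\tfrac1{15})\psi_m+b(m-1)\psi_{m-1}\bigr].
\]
Since $(m+1)b(m)w(m+1)=-(m-n)(m-n')w(m)$, it follows that
\[
w(m)\,(\mathcal L-\tfrac4{75})\psi_m=2[h(m)-h(m-1)],\qquad h(m)=(m-n)(m-n')w(m)\psi_m.
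\]
The function $h$ is regular at $m=n$. For large $\R x$, the contour and its translate by $-1$ thus separate the poles of $h$ in the same way. This proves \eqref{eq:Wilson}.

For large real $x$, we have $\psi_m(x)=O(x^{-2N})$ uniformly on the line $\R m=-N$. Moving the contour to this line and collecting the residues at $m=n,n-1,\dots$ gives the asymptotic series.

At $x=-\frac15$, the factor $\Gamma(\frac45-m)$ cancels in \eqref{eq:MB}. Barnes' second lemma \cite[\S6.2]{Ba},
\[
\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{\Gamma(d+m)\Gamma(e+m)\prod_{i\le3}\Gamma(b_i-m)}{\Gamma(f-m)}\D m=\prod_{i\le3}\frac{\Gamma(b_i+d)\Gamma(b_i+e)}{\Gamma(f-b_i)},
\]
holds when $f=b_1+b_2+b_3+d+e$. It applies with $(b_i)=(0,\frac35,\frac23)$, $d=-\frac15$, $e=-n$ and $f=1+n'$, and gives \eqref{eq:special}.
\end{proof}

\begin{lemma}[Values at $x=-\frac15$]\label{lm:const}
Let $\tau=\tan\frac\pi{10}$ and
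\[
\kappa=\frac{2\,\Ga25\Ga7{15}}{5\,\Ga35^4\,\Ga15\Ga2{15}}.
\]
At $x=-\frac15$ we have
\[
U^2=\kappa\tau(\sqrt3+\tau),\qquad2\sqrt5\,UV=\kappa(3-5\tau^2),\qquad V^2=\kappa\tau(\sqrt3-\tau).
\]
\end{lemma}
\begin{proof}
The multiplication formulae of orders $3$ and $5$ give
\begin{align*}
\Ga2{15}\Ga7{15}&=2\pi\,3^{1/10}\,\Ga25/\Ga45,\\
\Ga4{15}\Ga{13}{15}\Ga8{15}\Ga{14}{15}&=4\pi^2\,3^{-2/5}\,\Ga45/\Ga15,\\
\Ga4{15}\Ga{13}{15}\Ga7{15}\Ga1{15}&=4\pi^2\,5^{1/6}\,\Ga13/\Ga23.
\end{align*}
By the reflection formula, the product of the last two lines evaluates $[\Ga4{15}\Ga{13}{15}]^2$. Substituting in \eqref{eq:special}, we find at $x=-\frac15$ that
\[
\frac\kappa{\Phi_{1/5}^2}=\frac{32\sin\frac\pi{15}\sin\frac{7\pi}{15}\cos^2\frac\pi{10}}{3\cdot5^{5/6}\,\Ga23^4},\qquad
\frac\kappa{\Phi_{1/5}\Phi_{-2/15}}=\frac{6\cos^2\frac\pi{10}}{25\pi^2}.
\]
The value of $U^2$ now follows from
\[
\tau(\sqrt3+\tau)\cos^2\tfrac\pi{10}=2\sin\tfrac\pi{10}\cos\tfrac\pi{15},\qquad8\sin\tfrac\pi{10}\sin\tfrac{2\pi}{15}\sin\tfrac{7\pi}{15}=1.
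\]
As $\tau^2=1-2/\sqrt5$, we get $UV=\kappa(1+\tau^2)/2=\kappa(3-5\tau^2)/(2\sqrt5)$. The value of $V^2$ follows from $(3-5\tau^2)^2=20\tau^2(3-\tau^2)$.
\end{proof}

\subsection{The symmetric square}
Fix $P\in\mathcal P_5$. Besides $A_\nu$ and $C_\nu$, we use the mixed moments
\[
E_\nu^\pm=\mo{u_\nu^3u_{\nu\pm1}^2}_3.
\]
In terms of moments of order $\nu$,
\[
E_\nu^+=M_2(1),\quad E_\nu^-=\overline M_2(1),\quad E_{\nu+1}^-=M_3(0),\quad E_{\nu-1}^+=-\overline M_3(0).
\]

\begin{lemma}[Recurrences in the order]\label{lm:rec5}
We have
\begin{align}
E_\nu^+-E_\nu^-&=\tfrac45\nu A_\nu,\label{eq:r1}\\
-b(-x-\tfrac12)\,C_{\nu+1}-b(x-\tfrac12)\,C_{\nu-1}&=\tfrac1{10}\nu\,(E_\nu^++E_\nu^-),\label{eq:r2}\\
E_{\nu+1}^--E_{\nu-1}^+&=\tfrac8{15}C_\nu,\label{eq:r3}\\
b(x)\,A_{\nu+1}+b(-x)\,A_{\nu-1}&=\tfrac1{15}(E_{\nu+1}^-+E_{\nu-1}^+).\label{eq:r4}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:Q}, we have $Q_1(s)=-sQ_0(s)/5$ and $3Q_3(0)=2Q_1(2)$. The left side of \eqref{eq:r1} is $-4\nu Q_1(1)$, and that of \eqref{eq:r3} is $-2Q_3(0)$. These two relations follow.

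Three instances of \eqref{eq:M} are
\begin{gather*}
(5\nu+4-s)M_5(s-4)=5M_4(s-2),\qquad(5\nu+2-s)M_5(s-2)=5M_4(s),\\
(3\nu+2-s)M_4(s-2)=4M_3(s)-M_5(s-2).
\end{gather*}
Together they give
\begin{equation}\label{eq:chain5}
(5\nu+4-s)(5\nu+2-s)(3\nu+2-s)M_5(s-4)=20(5\nu+2-s)M_3(s)-25M_4(s).
\end{equation}
Subtract from \eqref{eq:chain5} its barred version. On the right, $Q_3(s)$ and $Q_4(s)$ cancel, leaving
\[
40\nu\bigl[(2+s)\nu^2Q_0(s)+3(2-s)Q_2(s)\bigr].
\]
This equals $60\nu(E_\nu^++E_\nu^-)$ for $s=1$, and $40(E_{\nu+1}^-+E_{\nu-1}^+)$ for $s=0$. By \eqref{eq:nbr}, on the left we obtain $600$ times the left sides of \eqref{eq:r2} and \eqref{eq:r4}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:5}]
Fix a large real $\nu_0$. Regard \eqref{eq:r1}--\eqref{eq:r4} as a linear system for $A_\nu$, $E_\nu^\pm$ and $C_{\nu-1}$, with $\nu\in\nu_0+2\mathbb Z_{\ge0}$. From $(A_\nu,E_\nu^-,C_{\nu-1})$, the four relations determine in turn $E_\nu^+$, $C_{\nu+1}$, $E_{\nu+2}^-$ and $A_{\nu+2}$. The solution space thus has dimension three.

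If $\Phi$ solves \eqref{eq:Wilson}, we claim that a solution of this system is
\begin{equation}\label{eq:square}
C_\nu=G_5(x)\Phi(x)^2,\quad A_\nu=\tfrac{25}2\widetilde G(x)[\delta\Phi(x)]^2,\quad E_\nu^\pm=10\,\widetilde G(x)\,\delta\Phi(x)\,\Phi(x\pm\tfrac12).
\end{equation}
To see this, note that
\[
\widetilde G(x+\tfrac12)=b(x)G_5(x),\qquad\widetilde G(x-\tfrac12)=-b(-x)G_5(x).
\]
Then \eqref{eq:r1} is the definition of $\delta$, and \eqref{eq:r3} is \eqref{eq:Wilson} multiplied by $10G_5\Phi$. The left sides of \eqref{eq:r2} and \eqref{eq:r4} become
\begin{gather*}
\widetilde G(x)\bigl[\Phi(x+\tfrac12)^2-\Phi(x-\tfrac12)^2\bigr],\\
\tfrac{25}2G_5(x)\bigl\{[b(x)\delta\Phi(x+\tfrac12)]^2-[b(-x)\delta\Phi(x-\tfrac12)]^2\bigr\}.
\end{gather*}
Factoring these differences of squares and using the same two equations proves the claim.

Polarizing \eqref{eq:square}, we obtain three solutions whose $C$-components are $G_5U^2$, $G_5UV$ and $G_5V^2$. We have $G_5(x)\sim x^{-17/15}$. By Lemma \ref{lm:Wilson}, the three components have asymptotic expansions in integer steps, with leading exponents $-\frac13$, $-1$ and $-\frac53$. These are distinct modulo $1$, so the three solutions form a basis. Hence on our progression
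\begin{equation}\label{eq:lam}
\begin{aligned}
\mo P_2&=G_5\,(\lambda_0U^2+\lambda_1UV+\lambda_2V^2),\\
\mo P_1&=\tfrac{25}2\widetilde G\,[\lambda_0(\delta U)^2+\lambda_1\,\delta U\,\delta V+\lambda_2(\delta V)^2],
\end{aligned}
\end{equation}
with the same constants in both lines. Comparison with Lemma \ref{lm:Airy} at $s=2$ shows that $\lambda_m$ is a fixed multiple of $c_m$. So $\lambda_m$ does not depend on $\nu_0$, and it vanishes if $P$ has a type different from $m$. Thus \eqref{eq:lam} holds for all large real $\nu$, and by analytic continuation in the stated half-planes.

Up to constant factors, the forms in \eqref{eq:UU}, \eqref{eq:UV} and \eqref{eq:VV} are
\[
p(p^4+2p^3q-2pq^3-q^4),\quad p^5-5p^3q^2-5p^2q^3+q^5,\quad q(p^4+2p^3q-2pq^3-q^4).
\]
They have types $0$, $1$ and $2$. Each of the three identities therefore holds up to a constant factor on its right side.

To find the factors, let $\nu\to-\frac25$. We have $Y_\nu=J_\nu\cot\pi\nu-J_{-\nu}/\sin\pi\nu$, and terms containing $J_{-\nu}$ contribute no pole there. The singular part of $\mo P_2$ is that of
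\[
\frac{P(1,\cot\pi\nu)}{2^{5\nu}\,\Gamma(1+\nu)^5\,(5\nu+2)}.
\]
Its residue at $x=-\frac15$ is $\frac25P(1,-\tau)/\Ga35^5$. The residue of $G_5$ at that point is $\Ga15\Ga2{15}/[\Ga25\Ga35\Ga7{15}]$. So $\mo P_2/G_5\to\kappa P(1,-\tau)$. For our three forms, $P(1,-\tau)$ equals $\tau(\sqrt3+\tau)$, $3-5\tau^2$ and $-\tau(\sqrt3-\tau)$. Lemma \ref{lm:const} now gives \eqref{eq:UU}--\eqref{eq:VV}, and \eqref{eq:lam} gives their analogues for $\mathrm dt$. Finally, \eqref{eq:J5} is $\frac13$ of \eqref{eq:UV} plus $\frac56$ of the sum of \eqref{eq:UU} and \eqref{eq:VV}.
\end{proof}

\subsection{Wick rotations at order zero}
We pass to modified Bessel functions by the method of \cite[\S2.2]{Zh}. For $\nu=0$, $s>0$ and $a+b=k$ with $b>a$, the contour for $J^a(H^+)^b$ can be moved to the positive imaginary axis. This gives
\begin{equation}\label{eq:Wick}
\IKM(a,b;s-1)=\Bigl(\frac{\pi i}2\Bigr)^b(-i)^s\mo{J^a(J+iY)^b}_s.
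\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:K5}]
Take $k=5$ and $s=1$. The imaginary parts of \eqref{eq:Wick} for $a=1,2$ give $\mo{JY^4}_1=\mo{6J^3Y^2-J^5}_1$ and $\mo{J^2Y^3}_1=3\mo{J^4Y}_1$. The real parts then give
\begin{gather*}
\IKM(0,5;0)=\frac{\pi^5}8\mo{5J^3Y^2-J^5}_1,\qquad\IKM(1,4;0)=-\frac{\pi^4}2\mo{J^4Y}_1,\\
\IKM(2,3;0)=\frac{\pi^3}8\mo{3J^3Y^2-J^5}_1.
\end{gather*}
By Theorem \ref{thm:5}, the moments $\mo{J^5}_1$, $\mo{J^4Y}_1$ and $\mo{J^3Y^2}_1$ are $\frac{25}2\widetilde G(0)$ times
\[
\frac56(u_0^2-v_0^2)+\frac{2\sqrt5}3u_0v_0,\qquad-\frac{u_0^2+v_0^2}{2\sqrt3},\qquad\frac{u_0^2-v_0^2}2.\qedhere
\]
\end{proof}

\begin{remark}
Numerically $u_0\approx3.85$ and $v_0\approx-0.95$, in agreement with the values $\IKM(0,5;0)=135.268\ldots$ and $\IKM(1,4;0)=27.291\ldots$ recorded in \cite{Ma}.
\end{remark}

\begin{remark}
As $x\to0$, only the residue at $m=-x$ survives in \eqref{eq:MB}, so
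\[
\Phi_n(0)=\frac{\Ga35\Ga23\Ga45\,\Gamma(1+n'-n)}{\Gamma(\frac35-n)\Gamma(\frac23-n)\Gamma(\frac45-n)\Gamma(1+n')}.
\]
Then \eqref{eq:J5} expresses $\int_0^\infty[J_0(t)]^5t\D t=0.3299\ldots$ through gamma values with denominator $15$. This integral is $30\IKM(1,4;1)/\pi^4$, and its evaluation is known \cite[Theorem 2.2.2]{Zh}. The proofs in \cite{BKV,Sa,Zh} rest on complex multiplication by $\mathbb Q(\sqrt{-15})$. Here the denominator comes from the exponents of \eqref{eq:Wilson}.
\end{remark}

\section{Moments with 7 Bessel factors}\label{sec:4}

\subsection{A matrix of moments}
Fix $P\in\mathcal P_7$, and abbreviate
\begin{gather*}
\ell_s=105\nu+62-19s,\qquad g_s=(7\nu+4-s)(7\nu+2-s)(5\nu+2-s),\\
\Pi_s=6(7\nu+2-s)M_5(s)-7M_6(s).
\end{gather*}
The cases $a=7,6,5$ of \eqref{eq:M} read
\begin{gather*}
(7\nu-s)M_7(s)=7M_6(s+2),\qquad(5\nu-s)M_6(s)=6M_5(s+2)-M_7(s),\\
(3\nu-s)M_5(s)=5M_4(s+2)-2M_6(s).
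\end{gather*}
They give first $\Pi_s=(7\nu+2-s)(5\nu+2-s)M_6(s-2)$, and then
\begin{equation}\label{eq:chain7}
(7\nu+6-s)(5\nu+4-s)(3\nu+2-s)\,g_s\,M_7(s-6)=210g_sM_4(s)-7\ell_s\Pi_s.
\end{equation}
The left side is $\beta(\nu)A_{\nu+1}$ for $s=0$, and $\beta(-\nu-1)C_{\nu+1}$ for $s=1$. From the cases $a=0,1,2$ of \eqref{eq:Q}, we get
\begin{equation}\label{eq:Q7}
\begin{gathered}
Q_1(s)=-\tfrac s7Q_0(s),\qquad Q_0(s+2)=6Q_2(s)+\bigl(\nu^2-\tfrac{s^2}7\bigr)Q_0(s),\\
35Q_3(s)=-(19s+24)Q_2(s)+\bigl[\tfrac27s^2(s+2)-4\nu^2\bigr]Q_0(s).
\end{gathered}
\end{equation}
In particular, $Q_1(0)=0$, $C_\nu=6Q_2(0)+\nu^2Q_0(0)$ and $35Q_3(0)=-4C_\nu$.

With
\[
T=105M_4(1)-2\ell_1M_3(1),\qquad R=\nu^2C_\nu+3\nu^2Q_2(0)+2Q_4(0),
\]
define four row vectors of moments of order $\nu$:
\begin{align*}
\mathbf a_\nu&=\bigl(Q_0(1),\ Q_2(1)+\nu^2Q_0(1)\bigr),&\mathbf z_\nu&=\bigl(-7T,\ 4g_1M_3(1)-7\Pi_1+2\nu T\bigr),\\
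\mathbf c_\nu&=(C_\nu,\ R),&\mathbf y_\nu&=\bigl(35M_4(0),\ \Pi_0-28\nu M_4(0)\bigr).
\end{align*}
The bar fixes $\mathbf a_\nu$ and $\mathbf c_\nu$.

\begin{lemma}[Row operations]\label{lm:row}
We have
\[
\mathbf z_\nu-\overline{\mathbf z}_\nu=8\nu(161\nu^2+9)\,\mathbf a_\nu,\qquad\mathbf y_\nu-\overline{\mathbf y}_\nu=32\nu\,\mathbf c_\nu.
\]
\end{lemma}
\begin{proof}
Write $\mathbf z_\nu=(z_1,z_2)$ and $\mathbf y_\nu=(y_1,y_2)$, and expand each $M_a$ in the $Q_j$. With $Q_j=Q_j(1)$, we find
\begin{align*}
\tfrac12(T-\overline T)&=-86\nu^3Q_0+210\nu^3Q_1-258\nu Q_2-210\nu Q_3,\\
\tfrac12(z_2-\overline z_2)&=(504\nu^5+12\nu^3)Q_0-1764\nu^5Q_1+(1848\nu^3+36\nu)Q_2+980\nu^3Q_3.
\end{align*}
By \eqref{eq:Q7}, these equal $-\frac17(644\nu^3+36\nu)Q_0$ and $(644\nu^3+36\nu)(Q_2+\nu^2Q_0)$. With $Q_j=Q_j(0)$, we find
\begin{align*}
\tfrac12(y_1-\overline y_1)&=-140\nu Q_3=16\nu C_\nu,\\
\tfrac12(y_2-\overline y_2)&=-16\nu^5Q_0-48\nu^3Q_2-280\nu^3Q_3+32\nu Q_4=16\nu R.\qedhere
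\end{align*}
\end{proof}

\begin{lemma}[Column operations]\label{lm:col}
There is a $2\times2$ matrix $B(\nu)$ over $\mathbb Q(\nu)$, independent of $P$, with $\det B(\nu)=\frac17\beta(-\nu-1)$ and
\[
\begin{pmatrix}\overline{\mathbf y}_{\nu+1}\\ \beta(-\nu-1)\mathbf c_{\nu+1}\end{pmatrix}=\begin{pmatrix}\mathbf a_\nu\\ \mathbf z_\nu\end{pmatrix}B(\nu),\qquad
\begin{pmatrix}\mathbf y_{\nu-1}\\ \beta(\nu-1)\mathbf c_{\nu-1}\end{pmatrix}=-\begin{pmatrix}\mathbf a_\nu\\ \overline{\mathbf z}_\nu\end{pmatrix}B(-\nu).
\]
\end{lemma}
\begin{proof}
Put $T'=105M_3(2)-2\ell_0M_4(0)$ and
\[
B_1(\nu)=\begin{pmatrix}1&-70\nu^3-24\nu^2-\frac67\\0&\ell_1\end{pmatrix},\qquad
B_0(\nu)=\begin{pmatrix}(\frac{28}5\nu\ell_0-6g_0)/\beta(\nu)&1\\7\ell_0/\beta(\nu)&0\end{pmatrix}.
\]
We claim that
\begin{align}
L_\nu:=\begin{pmatrix}A_\nu&35M_3(1)\\-7T&\beta(-\nu-1)M_7(-5)\end{pmatrix}&=\begin{pmatrix}\mathbf a_\nu\\ \mathbf z_\nu\end{pmatrix}B_1(\nu),\label{eq:L}\\
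L'_\nu:=\begin{pmatrix}-M_7(-6)&35M_4(0)\\7T'&\beta(\nu)C_\nu\end{pmatrix}&=\begin{pmatrix}\mathbf y_\nu\\ \beta(\nu)\mathbf c_\nu\end{pmatrix}B_0(\nu).\label{eq:L'}
\end{align}
The first column of \eqref{eq:L} and the second column of \eqref{eq:L'} hold by definition. The upper right entry of \eqref{eq:L} follows from \eqref{eq:Q7} at $s=1$. Its lower right entry is \eqref{eq:chain7} at $s=1$, because $490\nu^3+168\nu^2+6+2\nu\ell_1=2g_1$. The upper left entry of \eqref{eq:L'} is \eqref{eq:chain7} at $s=0$. Its lower left entry follows from
\[
245M_3(2)=7\ell_0M_2(2)-2g_0C_\nu,\qquad3M_2(2)-2M_4(0)=R+\tfrac45\nu C_\nu.
\]
The first of these identities follows from \eqref{eq:Q7} at $s=2$. The second follows from \eqref{eq:Q7} and the case $3Q_2(2)=4Q_4(0)+3\nu^2Q_2(0)$ of \eqref{eq:Q}.

As polynomials, $\ell_0(-\nu-1)=-\ell_1(\nu)$. Hence \eqref{eq:swap} gives $\overline{L'}_{\nu+1}=L_\nu$ and $\overline L_\nu=-L'_{\nu-1}$. Apply the bar to \eqref{eq:L} and \eqref{eq:L'}. The lemma follows with $B(\nu)=B_1(\nu)B_0(-\nu-1)^{-1}$.
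\end{proof}

\subsection{Determinants as symmetric squares}
We first construct $\Psi_\pm$. In the unknown $\mathbf w=(Z(\nu),\nu^4X(\nu-1))^{\mathsf T}$, the system \eqref{eq:sys} takes the form
\[
\mathbf w(x+1)=[I+N/x+O(x^{-2})]\,\mathbf w(x)
\]
with rational coefficients. Since $\beta(\nu)=25725\nu^6(1+\frac{376}{105\nu}+\cdots)$, the eigenvalues of $N$ are the roots of
\[
102900\,\rho\,(\rho-\tfrac{44}{105})=256\cdot161,
\]
namely $\rho_\pm$. Their difference $\frac43$ is not an integer. By the classical theory of factorial series \cite{No,Ha}, such a system has solutions holomorphic in a right half-plane with the expansions \eqref{eq:Psi}. All zeros of $\beta(-\nu)$ lie in $(0,1)$, so \eqref{eq:sys} continues $X$ holomorphically to $\R\nu>0$, and $Z$ to $\R\nu>-1$.

\begin{lemma}[Non-degeneracy]\label{lm:nd}
For all $\nu>0$ outside a discrete set, the map $P\mapsto(\mathbf c_\nu,\mathbf y_\nu)$ from $\mathcal P_7$ to $\mathbb C^4$ is bijective.
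\end{lemma}
\begin{proof}
Its determinant is holomorphic for $\R\nu>0$, so it suffices to treat $\nu=\frac12$. Suppose that $\mathbf c_\nu=\mathbf y_\nu=0$. From $C_\nu=y_1=R=0$ we get $Q_a(0)=0$ for $a\le4$. Then \eqref{eq:Q} and \eqref{eq:Q7} give $Q_a(2)=0$ for $a\le3$, and $Q_5(0)=0$. Now $y_2=0$ gives $Q_6(0)=0$. Using \eqref{eq:Q} again, we obtain $\mo P_s=0$ for $s=0,2,4,6$.

At this order $P=t^{-7/2}\sum_j(d_je^{ijt}+d_{-j}e^{-ijt})$, with $j$ running over $\{1,3,5,7\}$. With $s'=s-\frac72$, analytic continuation in $s$ gives
\[
\mo P_s=\Gamma(s')\sum_jj^{-s'}\bigl(d_je^{\pi is'/2}+d_{-j}e^{-\pi is'/2}\bigr).
\]
A Vandermonde determinant shows that $d_{-j}=-id_j$. Since $J^4$ divides $P$, the trigonometric sum vanishes to order $4$ at $t=0$. So $\sum_jj^ld_j=0$ for $0\le l\le3$, and $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:7}]
Fix a large real $\mu_0$ and let $\mu\in\mu_0+2\mathbb Z_{\ge0}$. Choose a matrix $D_{\mu_0}$ with determinant $4/G_7(\mu_0/2)$, and define
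\[
D_{\mu+1}=-\frac{B(-\mu-1)\,D_\mu}{\beta(\mu)},\qquad D_{\mu+2}=\beta(-\mu-2)\,B(\mu+1)^{-1}D_{\mu+1}.
\]
These matrices are invertible and independent of $P$. We have $\det D_{\mu+2}/\det D_\mu=\beta(-\mu-2)/\beta(\mu)$, so $\det D_\mu=4/G_7(\mu/2)$ along the progression.

Put $\mathbf Z_\mu=\mathbf c_\mu D_\mu$ and $\mathbf X_{\mu+1}=\mathbf a_{\mu+1}D_{\mu+1}$. Lemma \ref{lm:col} gives
\begin{align*}
\mathbf z_{\mu+1}D_{\mu+1}&=\mathbf Z_{\mu+2},&\overline{\mathbf z}_{\mu+1}D_{\mu+1}&=\mathbf Z_\mu,\\
\mathbf y_\mu D_\mu&=\beta(\mu)\mathbf X_{\mu+1},&\overline{\mathbf y}_{\mu+2}D_{\mu+2}&=\beta(-\mu-2)\mathbf X_{\mu+1}.
\end{align*}
By Lemma \ref{lm:row}, each of the two components of $(\mathbf Z,\mathbf X)$ solves \eqref{eq:sys}. Each component of $\mathbf Z$ is therefore a linear combination of $\Psi_+$ and $\Psi_-$ on the progression.

From \eqref{eq:Q7} and $3Q_2(2)=4Q_4(0)+3\nu^2Q_2(0)$, we obtain
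\[
\mo P_4-\nu^4\mo P_0=4R-(4\nu^2+\tfrac47)C_\nu.
\]
So the left side of \eqref{eq:Delta} at $\nu=\mu$ equals
\[
4\det\begin{pmatrix}\mathbf c_\mu(P)\\ \mathbf c_\mu(P')\end{pmatrix}=G_7(\mu/2)\det\begin{pmatrix}\mathbf Z_\mu(P)\\ \mathbf Z_\mu(P')\end{pmatrix}.
\]
This proves \eqref{eq:Delta} on the progression, with a quadratic form that might depend on $\mu_0$.

We have $G_7(x)\sim x^{-254/105}$. The functions $G_7\Psi_+^2$, $G_7\Psi_+\Psi_-$ and $G_7\Psi_-^2$ thus have expansions in integer steps with leading exponents $-\frac23$, $-2$ and $-\frac{10}3$, which are distinct modulo $1$. By Lemma \ref{lm:Airy}, the left side of \eqref{eq:Delta} has a single asymptotic expansion for real $\nu\to\infty$. Its coefficients at these three exponents determine $q_{P,P'}$, which is therefore independent of $\mu_0$. Analytic continuation gives \eqref{eq:Delta} for $\R\nu>0$.

By Lemma \ref{lm:nd}, for a suitable $\mu_0$ the two components of $\mathbf Z(P)$ can be any pair of solutions. Hence the forms $q_{P,P'}$ span all binary quadratic forms.

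Finally, for $P=J^7$ or $J^5Y^2$ we have $|P|\le Kt^{3\nu}(1+|\log t|)^2$ on $(0,1]$, with $K$ independent of small $\nu>0$. So $\mo P_0=O(\nu^{-3})$, and $\nu^4\mo P_0\to0$ as $\nu\to0^+$. At $\nu=0$ and $s\in\{2,4\}$, the imaginary parts of \eqref{eq:Wick} for $b=5,7$ give
\[
\mo{J^3Y^4}_s=\mo{2J^5Y^2-\tfrac15J^7}_s,\qquad\mo{JY^6}_s=\mo{7J^5Y^2-\tfrac67J^7}_s.
\]
The real parts for $b=6,4$ then give
\begin{align*}
\IKM(1,6;s-1)&=(-1)^{s/2}\,\frac{\pi^6}{56}\,\mo{J^7-7J^5Y^2}_s,\\
\IKM(3,4;s-1)&=(-1)^{s/2}\,\frac{\pi^4}{20}\,\mo{J^7-5J^5Y^2}_s.
\end{align*}
Taking the determinant and letting $\nu\to0^+$ in \eqref{eq:Delta} proves \eqref{eq:onshell}.
\end{proof}

\begin{remark}
If $P$ and $P'$ have types $e$ and $e'$, the same comparison shows that $q_{P,P'}$ is a multiple of $\Psi_+^2$, $\Psi_+\Psi_-$ or $\Psi_-^2$, according as $e+e'\equiv1$, $0$ or $2\pmod3$. These are the counterparts of \eqref{eq:UU}--\eqref{eq:VV} for seven factors.
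\end{remark}

\end{document}
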